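# Overlap witnesses of quantum imaginarity without purity or dimension assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pairwise overlaps can show that a set of quantum states has no common real representation, but the known tests need the states to be pure or to be qubits. We remove both assumptions and determine how many states are then required. Four states of unknown purity and dimension suffice, through a test that tolerates any error below $1/24$ on each overlap; three states never do. Witnesses linear in the overlaps, which remain valid for classically correlated sources, first exist at six states. We prove that there are none for five, and give a six-state inequality with its exact real bound. Finally, we show that the critical visibility of linear witnesses on $n$ states is $1/2+\Theta(1/n)$, and that no overlap test works at visibility $1/2$.

---

*Introduction.*— The resource theory of imaginarity treats non-real entries of a density matrix as a resource [1,2]. Certifying them is delicate, because real matrices of larger size reproduce every single-system experiment and every Bell experiment [3]. Renou *et al.* [4] showed that this simulation fails in networks with independent sources. For two-source correlation witnesses, the ratio between complex and real values was recently shown to have supremum $\pi/2$ [5].

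A less demanding, device-dependent approach asks whether a *set* of states is real in some basis [6]. Fernandes, Wagner, Novo and Galvão [7] addressed this question with the Bargmann invariants $\mathrm{Tr}(\rho_1\cdots\rho_n)$. They found the range of the third-order invariant, and the ranges are now known at all orders [8]. The order up to which invariants must be real to guarantee a common real basis is also known [9].

Reference [7] also showed that two-state overlaps, which are real numbers and the easiest invariants to measure, can witness the imaginarity of four *pure* states. Purity must be assumed there, or checked with second copies of the four states. Li, Wagner and Zhang [10] exchanged this assumption for the assumption that the states are qubits. Coherence, by contrast, is witnessed by linear overlap inequalities that need neither assumption [11], and such inequalities also detect nonstabilizerness [12]. To our knowledge, no inequality of this kind has been given for imaginarity.

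In this work we study overlap tests for arbitrary states in arbitrary finite dimension. We find the least number of states for independent sources (four) and for classically correlated sources (six). We then find the optimal visibility threshold and the rate at which linear witnesses approach it.

*Background: Real and complex overlap sets.*— For density matrices $\rho_1,\dots,\rho_n$ on a common finite-dimensional space, write
$$\boldsymbol\Delta=(\Delta_{ij})_{i<j},\qquad \Delta_{ij}=\mathrm{Tr}(\rho_i\rho_j).$$
The purities $\mathrm{Tr}\rho_i^2$ are not part of the data. Let $\mathcal Q_n$ be the set of all such tuples, and $\mathcal R_n$ the set obtained from real density matrices. Rank and dimension are unrestricted, whereas the corresponding sets of Ref. [7] involve pure states only. If $\boldsymbol\Delta\notin\mathcal R_n$, every set of states with these overlaps has imaginarity.

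Real sources that share a classical random variable produce the convex hull $\mathrm{conv}\,\mathcal R_n$, as in the analogous theory for coherence [11,13]. This hull is probed by linear functionals
$$W(\boldsymbol\Delta)=\sum_{i<j}w_{ij}\Delta_{ij}.$$
We call $W$ a *linear witness* if its maximum on $\mathcal Q_n$ exceeds its maximum on $\mathcal R_n$. The tuple $\boldsymbol\Delta$ is affine in each state separately. Hence both maxima are attained on pure states, and both convex hulls are compact.

*Witnessing imaginarity with four arbitrary states.*— Our first result constrains real states arranged on a four-cycle. All proofs are in the Appendices.

**Theorem 1.** *Let $\rho_1,\dots,\rho_4$ be real density matrices of any rank and dimension. Then*
$$\Delta_{12},\Delta_{23},\Delta_{34},\Delta_{14}>\tfrac12\quad\Longrightarrow\quad\Delta_{13}+\Delta_{24}>\tfrac14. \tag{1}$$
*Complex states violate this implication, so $\mathcal R_4\ne\mathcal Q_4$. On the other hand, $\mathcal R_3=\mathcal Q_3$.*

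A violation is provided by a family of qubit states used in Refs. [7,14],
$$|\psi_k\rangle=\sqrt{\tfrac{1+\sqrt b}{2}}\,|0\rangle+i^k\sqrt{\tfrac{1-\sqrt b}{2}}\,|1\rangle,\qquad k=1,\dots,4. \tag{2}$$
Neighbouring states have overlap $(1+b)/2$ and opposite states have overlap $b$. Thus (1) fails for $0<b\le1/8$. The proof rests on the fact that such overlaps force the states to be nearly pure, so purity need not be assumed.

*Linear witnesses.*— Shared randomness defeats the test above. Take real states $\alpha,\beta$ with overlap $b$, and prepare $(\alpha,\alpha,\beta,\beta)$ or $(\alpha,\beta,\beta,\alpha)$ with equal probability. The average overlaps are those of Eq. (2). Some such simulation exists for every set of at most five states.

**Theorem 2.** *For $n\le5$, $\mathrm{conv}\,\mathcal R_n=\mathrm{conv}\,\mathcal Q_n$. Equivalently, there is no linear witness on five or fewer states.*

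The proof uses the optimality conditions of a complex maximizer. These force the weights $w_{ij}$, or their reciprocals, to be the off-diagonal entries of a low-rank matrix. A parameter count familiar from factor analysis [15] shows that generic weights have no such completion when $n<6$.

This threshold is sharp. Label one state by $0$, and five others cyclically by $k=1,\dots,5$.

**Theorem 3.** *Real density matrices of any rank and dimension satisfy*
$$W_6:=\sum_{k=1}^5\left(2\Delta_{0k}+\Delta_{k,k+1}-\Delta_{k,k+2}\right)\le 6+\frac9{\sqrt5}\approx10.0249. \tag{3}$$
*Real qutrit states attain this bound. Complex qubit states reach $5+9\sqrt5/4\approx10.0312$.*

*Optimal visibility.*— Suppose every overlap is reduced by a common factor $V$. This happens, for example, when each $\rho_i$ is replaced by $\rho_i\otimes\tau$, where $\tau$ describes an uncontrolled degree of freedom of purity $V$. Define
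$$V_n=\max\{V\in[0,1]:\ V\boldsymbol\Delta\in\mathrm{conv}\,\mathcal R_n\ \text{ for all }\boldsymbol\Delta\in\mathcal Q_n\}.$$
Some linear witness on $n$ states can be violated at visibility $V$ exactly when $V>V_n$. Theorems 2 and 3 say that $V_n=1$ for $n\le5$ and $V_n<1$ for $n\ge6$.

**Theorem 4.** *If $V\le1/2$, then $V\boldsymbol\Delta\in\mathcal R_n$ for every $n$ and every $\boldsymbol\Delta\in\mathcal Q_n$. Moreover, for $n\ge12$,*
$$\frac12+\frac1{2n}\ \le\ V_n\ \le\ \frac12+\frac{4\times10^6}{\lfloor n/12\rfloor}. \tag{4}$$

Equivalently, the largest ratio between the complex and real maxima of a functional $W$ on $n$ states is $2-\Theta(1/n)$. The upper bound in (4) comes from explicit witnesses, violated by twelve distinct qubit states. They rest on a quantitative form of the classical fact that three anticommuting real symmetric involutions need dimension four, while the Pauli matrices need only two.

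*Physical implications.*— Overlaps are measured by SWAP tests or by Hong–Ou–Mandel interference. Theorem 1 needs six such measurements, as does the test of Ref. [7], but remains valid under mixing and leakage into unknown modes.

With $b=1/12$ in Eq. (2), the ideal overlaps are $13/24$ and $1/12$. Any data differing from these by less than $1/24$ in each entry still violate (1). Under loss of visibility, the choice $b=1/(8V)$ gives a violation for every $V>7/8$.

Theorem 2 shows that a test on four or five states must assume that the sources do not fluctuate together. Inequality (3) needs no such assumption. Theorem 2 also implies that real amplitudes achieve the maximal quantum violation of every linear overlap inequality on at most five states, including those of Refs. [11,12].

Theorem 4 shows that no overlap test, linear or not, works at visibility $1/2$ or below. Every higher visibility is enough, given sufficiently many states. If two independent copies of each state can also be compared, twelve states are enough (Lemma 2 below).

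*Discussion and further directions.*— We have determined the minimal number of states and the optimal visibility for witnessing imaginarity from overlaps, with no assumption on purity or dimension. As in Ref. [7], the tests are not device-independent. They assume a trusted overlap measurement acting on product states or, for linear witnesses, on classical mixtures of them. Real models with more general source correlations [16] lie outside this setting.

Three quantitative questions remain open. The best constant in (1) lies between $1/4$ and $6-4\sqrt2\approx0.343$, and equals the latter for pure states. The violation of (3) is small, and we do not know $V_6$. The constant in the upper bound of (4) is not optimized, so that bound fixes the scaling but does not yet give a practical test.

## Appendix A: Proof of Theorem 1

Throughout, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ denote the trace, Hilbert–Schmidt and operator norms.

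*Proof of Theorem 1.* Assume the four neighbouring overlaps exceed $1/2$, and suppose that $d:=\Delta_{13}+\Delta_{24}\le1/4$. Let $\lambda_i$ be the largest eigenvalue of $\rho_i$, let $e_i$ be a corresponding real unit eigenvector, and put $\pi_i=\mathrm{Tr}\rho_i^2$.

*Step 1: the leading eigenvectors.* Suppose $\mathrm{Tr}(\rho_i\tau)>1/2$ for some state $\tau$. Then $\lambda_i>1/2$. With $E_i=|e_i\rangle\langle e_i|$ we have $\rho_i\le\lambda_iE_i+(1-\lambda_i)(\mathbb 1-E_i)$, so
$$0<2\,\mathrm{Tr}(\rho_i\tau)-1\le(2\lambda_i-1)\big(2\,\mathrm{Tr}(E_i\tau)-1\big).$$
Hence $\mathrm{Tr}(E_i\tau)>1/2$. Applying this twice gives $(e_i\cdot e_j)^2>1/2$ for each neighbouring pair.

Choose signs so that $e_1\cdot e_2$, $e_2\cdot e_3$ and $e_3\cdot e_4$ are positive. The three angles are below $\pi/4$, so the angle between $e_1$ and $e_4$ is below $3\pi/4$. Since $|e_1\cdot e_4|>1/\sqrt2$, it follows that $e_1\cdot e_4>1/\sqrt2$. Expanding $|e_1-e_2+e_3-e_4|^2\ge0$ now gives
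$$e_1\cdot e_3+e_2\cdot e_4>2\sqrt2-2. \tag{A1}$$

*Step 2: the purities.* Expanding $\|\rho_1-\rho_2+\rho_3-\rho_4\|_2^2\ge0$ gives
$$\sum_i(1-\pi_i)\le4-2(\Delta_{12}+\Delta_{23}+\Delta_{34}+\Delta_{14})+2d<\tfrac12. \tag{A2}$$
Expanding $\|\rho_1+\frac12\rho_3-\frac23(\rho_2+\rho_4)\|_2^2\ge0$ and using $\pi_j\le1$ gives
$$\pi_1\ge\tfrac43(\Delta_{12}+\Delta_{14})+\tfrac23(\Delta_{23}+\Delta_{34})-\tfrac14-\tfrac89-d>\tfrac{11}{18}.$$
By symmetry the same bound holds for every $\pi_i$.

Since $\pi_i\le\lambda_i^2+(1-\lambda_i)^2$, we have
$$2\lambda_i(1-\lambda_i)\le1-\pi_i<\tfrac7{18}<\sqrt2-1.$$
Together with $\lambda_i>1/2$, this gives $\lambda_i>1/\sqrt2$. Therefore
$$x_i:=\frac1{\lambda_i}-1=\frac{\lambda_i(1-\lambda_i)}{\lambda_i^2}\le1-\pi_i,$$
and $\sum_ix_i<1/2$ by (A2). It follows that
$$\frac1{\lambda_1\lambda_3}+\frac1{\lambda_2\lambda_4}=2+\sum_ix_i+x_1x_3+x_2x_4\le2+\tfrac12+\tfrac1{16}=\tfrac{41}{16}.$$

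*Step 3: the contradiction.* Since $\rho_i\ge\lambda_iE_i$, we have $\Delta_{ij}\ge\lambda_i\lambda_j(e_i\cdot e_j)^2$. By (A1) and the Cauchy–Schwarz inequality,
$$0.68<(2\sqrt2-2)^2<d\left(\frac1{\lambda_1\lambda_3}+\frac1{\lambda_2\lambda_4}\right)\le\frac{41}{64}<0.65.$$
This contradiction proves (1). The states (2) then show that $\mathcal R_4\ne\mathcal Q_4$.

*Three states.* The numerical range of $\rho_2+i\rho_3$ is convex by the Toeplitz–Hausdorff theorem, so it contains $\Delta_{12}+i\Delta_{13}$. Thus $\rho_1$ can be replaced by a pure state without changing any overlap. Do the same for $\rho_2$ and then for $\rho_3$. By Theorem 4 of Ref. [7], the overlaps of three pure states are always realized by three real pure states. Hence $\mathcal Q_3=\mathcal R_3$. ∎

For pure real states, (A1) gives directly $d>6-4\sqrt2$. The real vectors
$$\big(\sqrt{1-h},\ \sqrt h\cos\tfrac{\pi k}2,\ \sqrt h\sin\tfrac{\pi k}2\big)$$
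approach this value as $1-h$ decreases to $1/\sqrt2$.

## Appendix B: Proof of Theorems 2 and 3

We write $\circ$ for the entrywise product. A Hermitian matrix $H$ is *gauge-real* if $D^\dagger HD$ is real for some diagonal unitary $D$. A gauge-real Gram matrix has the same overlaps as a tuple of real vectors.

**Lemma 1.** *Let $H$ be an $m\times m$ positive semidefinite matrix with positive diagonal and rank at most two. Let $r$ be real symmetric with $H(r\circ H)=0$. Then either $H$ is gauge-real, or $m\ge3$ and $r$ agrees off the diagonal with a real symmetric matrix of rank at most $m-3$.*

*Proof.* Write $H_{ij}=\langle\phi_i|\phi_j\rangle$ with nonzero $\phi_i\in\mathbb C^2$, and write $|\phi_i\rangle\langle\phi_i|=\frac12(|\mathbf b_i|\mathbb 1+\mathbf b_i\cdot\boldsymbol\sigma)$.

A vector $y$ lies in $\ker H$ exactly when $\sum_iy_i\phi_i=0$. The hypothesis therefore reads
$$\Big(\sum_ir_{ij}|\phi_i\rangle\langle\phi_i|\Big)|\phi_j\rangle=0\quad\text{for all }j.$$
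A Hermitian $2\times2$ matrix with eigenvector $\phi_j$ has Bloch vector parallel to $\mathbf b_j$. Hence $\sum_ir_{ij}\mathbf b_i=\gamma_j\mathbf b_j$ for some real numbers $\gamma_j$.

If the $\mathbf b_i$ span $\mathbb R^3$, their three coordinate lists are independent null vectors of $r-\mathrm{diag}(\gamma)$. Otherwise the $\mathbf b_i$ lie in a plane through the origin. A unitary rotates this plane to the $xz$ plane, and so $H$ is gauge-real. ∎

*Proof of Theorem 2.* Regard $w$ as a real symmetric matrix with zero diagonal. Call it *generic* if both of the following hold:

- All its off-diagonal entries are nonzero.
- On each index subset of size $m\ge3$, neither $(w_{ij})$ nor $(1/w_{ij})$ agrees off the diagonal with a real symmetric matrix of rank at most $m-3$.

Real symmetric $m\times m$ matrices of rank at most $m-3$ form an algebraic set of dimension $m(m+1)/2-6$. For $m\le5$ this is less than $m(m-1)/2$, so their off-diagonal parts form a null set. Entrywise inversion is a diffeomorphism on tuples of nonzero numbers. Generic weights are therefore dense when $n\le5$.

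The real and complex maxima of $W$ are continuous in $w$, and they determine the two convex hulls. It suffices to show that they agree for generic $w$.

Let $G$ maximize $\sum_{i\ne j}w_{ij}|G_{ij}|^2$ over the convex set of complex positive semidefinite matrices with unit diagonal. By first-order optimality, $G$ also maximizes the linear function $G'\mapsto\mathrm{Tr}[(w\circ G)G']$ on this set. The identity matrix is strictly feasible, so semidefinite duality provides a real diagonal $\Lambda$ with
$$S:=\Lambda-w\circ G\ge0,\qquad SG=GS=0.$$

If $S_{ii}=0$, the $i$th row of $S$ vanishes, and then $G_{ij}=0$ for all $j\ne i$. Deleting such an index preserves the relations above and does not affect whether $G$ is gauge-real. If all indices are deleted, $G$ is the identity and we are done.

Otherwise we are left with $m\le5$ indices, and both $G$ and $S$ have positive diagonal. On these indices
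$$S=r\circ G,\qquad G=r'\circ S,$$
where $r,r'$ are real symmetric with off-diagonal entries $-w_{ij}$ and $-1/w_{ij}$, respectively.

Since $\mathrm{rank}\,G+\mathrm{rank}\,S\le5$, one of $G$ and $S$ has rank at most two. By Lemma 1 and genericity, that matrix is gauge-real. Entrywise multiplication by a real matrix preserves this property, so $G$ is gauge-real in either case. Thus real states attain the complex maximum. ∎

*Proof of Theorem 3.* It suffices to consider real unit vectors $e$, for state $0$, and $\psi_1,\dots,\psi_5$. Choose signs so that $e\cdot\psi_k\ge0$. Writing $\langle\cdot\rangle$ for the average over $k$, put
$$A=\langle(\psi_k\cdot\psi_{k+1})^2\rangle,\qquad B=\langle(\psi_k\cdot\psi_{k+2})^2\rangle,\qquad p=\langle(e\cdot\psi_k)^2\rangle.$$
Then $W_6=5(A-B+2p)$. Suppose that (3) fails. This means
$$A-B-2(1-p)>\eta:=\frac{(\sqrt5-2)^2}{5\sqrt5}>0.0049. \tag{B1}$$

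Let $\omega=e^{2\pi i/5}$, $c_\ell=\cos(2\pi\ell/5)$ and $h_\ell=1-c_\ell$. We will use $h_2-h_1=\sqrt5/2$ and $h_1+h_2=5/2$.

*Step 1: $p$ is large.* Expand $\psi_k\psi_k^T=\sum_{j\in\mathbb Z_5}\omega^{jk}P_j$. Parseval's identity gives
$$\sum_j\|P_j\|_2^2=1,\qquad A-B=\sum_j(c_j-c_{2j})\|P_j\|_2^2.$$
The coefficient $c_j-c_{2j}$ is $0$ for $j=0$ and $\pm\sqrt5/2$ otherwise. Also $\|P_0\|_2\ge e^TP_0e=p$. Hence $A-B\le\frac{\sqrt5}2(1-p^2)$.

With $q=1-p$, Eq. (B1) then implies
$$(\sqrt5-2)q-\tfrac{\sqrt5}2q^2>0.0049.$$
The left side is below $0.0045$ at $q=0.19$ and decreases beyond that point. Therefore $p>0.81$.

*Step 2: an exact formula for $A-B$.* Expand the vectors themselves as
$$\psi_k=u+\omega^kv+\omega^{-k}\bar v+\omega^{2k}z+\omega^{-2k}\bar z,$$
with $u$ real. Put $s=2|v|^2$, $t=2|z|^2$ and $\nu=s+t=1-|u|^2$. Since $|u|\ge\langle e\cdot\psi_k\rangle\ge p$, Step 1 gives
$$\nu<0.344. \tag{B2}$$

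Using the bilinear dot product, define
$$X=u\cdot v,\qquad Y=\bar v\cdot z,\qquad U=u\cdot z,\qquad T=\bar v\cdot\bar z.$$
In the real sequence $k\mapsto\psi_{k-\ell}\cdot\psi_{k+\ell}$, the coefficients of $1$, $\omega^k$ and $\omega^{2k}$ are
$$1-h_{2\ell}s-h_\ell t,\qquad2c_\ell X+2c_{2\ell}Y+\bar z\cdot\bar z,\qquad2c_{2\ell}U+2c_\ell T+v\cdot v.$$
For $\ell=0$ the sequence is constant, so
$$2X+2Y+\bar z\cdot\bar z=0,\qquad2U+2T+v\cdot v=0. \tag{B3}$$
The last two coefficients therefore equal $-2(h_\ell X+h_{2\ell}Y)$ and $-2(h_{2\ell}U+h_\ell T)$.

The mean square of the sequence is $A$ for $\ell=2$ and $B$ for $\ell=1$. Parseval's identity, with $h_4=h_1$, gives
$$A-B=\sqrt5\Big[s-t-\tfrac54(s^2-t^2)+10\big(|X|^2-|Y|^2+|T|^2-|U|^2\big)\Big]. \tag{B4}$$

*Step 3: an upper bound on $p$.* We have $P_0=FF^T$, where $F$ has columns
$$u,\quad\sqrt2\,\mathrm{Re}\,v,\quad\sqrt2\,\mathrm{Im}\,v,\quad\sqrt2\,\mathrm{Re}\,z,\quad\sqrt2\,\mathrm{Im}\,z.$$
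So $p\le\|F^TF\|$. The first diagonal entry of $F^TF$ is $1-\nu$, and the rest of its first row has squared length $g^2=2|X|^2+2|U|^2$. The remaining block is positive semidefinite with trace $\nu$.

On a unit vector whose last four coordinates have length $y$, the quadratic form of $F^TF$ is therefore at most
$$1-\nu+2gy-(1-2\nu)y^2\le1-\nu+\frac{g^2}{1-2\nu}.$$
By (B2), $4/(1-2\nu)<13$. Hence
$$2p\le2-2\nu+13\big(|X|^2+|U|^2\big). \tag{B5}$$

*Step 4: combining the estimates.* Add (B4) and (B5), and drop the term $(13-10\sqrt5)|U|^2\le0$. This gives
$$A-B-2(1-p)\le(\sqrt5-2)s-\tfrac{5\sqrt5}4s^2-(\sqrt5+2)t+R,$$
where
$$R=\sqrt5\Big[\tfrac54t^2+10\big(|X|^2-|Y|^2+|T|^2\big)\Big]+13|X|^2.$$

Cauchy–Schwarz gives $|Y|,|T|\le\sqrt{st}/2$, and (B3) gives $|X|\le|Y|+t/4$. Consequently
$$|X|^2-|Y|^2\le\frac{t\sqrt{st}}4+\frac{t^2}{16},\qquad|X|^2\le\frac t4\Big(\sqrt s+\frac{\sqrt t}2\Big)^2\le\frac{5t\nu}{16}.$$
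Using $\frac52\sqrt{st}\le s+\frac{25}{16}t$ and then (B2), we obtain
$$R\le t\Big[\sqrt5\big(\tfrac52s+\tfrac52\sqrt{st}+\tfrac{15}8t\big)+\tfrac{65}{16}\nu\Big]\le\Big(\tfrac{7\sqrt5}2+\tfrac{65}{16}\Big)t\nu\le12\,t\nu\le(\sqrt5+2)t.$$
Thus
$$A-B-2(1-p)\le(\sqrt5-2)s-\tfrac{5\sqrt5}4s^2\le\eta,$$
which contradicts (B1). This proves (3).

*Attainment by real states.* Take $e=(1,0,0)$ and
$$\psi_k=\big(\sqrt{1-s},\ \sqrt s\cos\tfrac{2\pi k}5,\ \sqrt s\sin\tfrac{2\pi k}5\big),\qquad s=\frac{2(\sqrt5-2)}{5\sqrt5}.$$
Here $z=0$, $X=0$ and $p=1-s$. Equation (B4) gives $W_6=10+5\eta=6+9/\sqrt5$.

*Violation by complex states.* Take $|0\rangle$ for state $0$, and $|\psi_k\rangle=\sqrt{1-q}\,|0\rangle+\omega^k\sqrt q\,|1\rangle$. Then $\Delta_{0k}=1-q$ and $\Delta_{k,k+\ell}=1-2h_\ell\,q(1-q)$, so
$$W_6=10+5\big[(\sqrt5-2)q-\sqrt5\,q^2\big].$$
At $q=(\sqrt5-2)/(2\sqrt5)$ this equals $5+9\sqrt5/4$. ∎

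## Appendix C: Proof of Theorem 4

We begin with an inequality for twelve states $\rho_\mu^\pm$, where $\mu\in\{1,2,3,12,13,23\}$. Put
$$D_\mu=\tfrac12(\rho_\mu^+-\rho_\mu^-),\qquad M_\mu=\tfrac12(\rho_\mu^++\rho_\mu^-),\qquad L_{ij}=\tfrac1{\sqrt2}(D_i+D_j),$$
and define
$$\mathcal E=\sum_\mu\mathrm{Tr}(\rho_\mu^+\rho_\mu^-)+\sum_{\mu\ne3}\|M_\mu-M_3\|_2^2+\sum_{1\le i<j\le3}\|D_{ij}-L_{ij}\|_2^2,$$
$$\Phi=\|D_3\|_2^2-C\,\mathcal E,\qquad C=5\times10^5.$$
The quantity $\Phi$ is a linear combination of the overlaps and purities of the twelve states.

Let $\mathbf n_1,\mathbf n_2,\mathbf n_3$ be the coordinate axes and $\mathbf n_{ij}=(\mathbf n_i+\mathbf n_j)/\sqrt2$. The qubit states
$$\rho_\mu^\pm=\tfrac12(\mathbb 1\pm\mathbf n_\mu\cdot\boldsymbol\sigma) \tag{C1}$$
have $\mathcal E=0$ and $\Phi=1/2$. After tensoring with a common state of purity $V$, they give $\Phi=V/2$.

**Lemma 2.** *Real density matrices of any dimension satisfy $\Phi\le1/4$.*

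*Proof.* Put $\delta=\sqrt{8\mathcal E}$ and $a=\|D_3\|\le1/2$. Since $\|D_3\|_1\le1$, we have $\|D_3\|_2^2\le a$. The claim is immediate if $a\le1/4$. It is also immediate if $\delta>1/500$, because then $C\mathcal E>1/4$. So assume $a>1/4$ and $\delta\le1/500$.

*Step 1: approximate anticommutation.* We have $M_\mu^2-D_\mu^2=\frac12\{\rho_\mu^+,\rho_\mu^-\}$. Its norm is at most $\|\rho_\mu^+\rho_\mu^-\|_2\le[\mathrm{Tr}(\rho_\mu^+\rho_\mu^-)]^{1/2}$.

We also have $\|M_\mu\|\le1$, $\|D_\mu\|\le1/2$ and $\|L_{ij}\|\le1/\sqrt2$. Use the general bound $\|K^2-K'^2\|\le(\|K\|+\|K'\|)\|K-K'\|$, and pass from $L_{ij}^2$ to $D_3^2$ through $D_{ij}^2$, $M_{ij}^2$ and $M_3^2$. This gives
$$\|L_{ij}^2-D_3^2\|\le\tfrac54\|D_{ij}-L_{ij}\|_2+\sqrt{\mathrm{Tr}(\rho_{ij}^+\rho_{ij}^-)}+2\|M_{ij}-M_3\|_2+\sqrt{\mathrm{Tr}(\rho_3^+\rho_3^-)}\le\delta,$$
where the last step is Cauchy–Schwarz. The same argument without the first term gives $\|D_i^2-D_3^2\|\le\delta$ for $i=1,2$.

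The identity $\{D_i,D_j\}=2L_{ij}^2-D_i^2-D_j^2$ now yields $\|\{D_1,D_2\}\|\le4\delta$ and $\|\{D_i,D_3\}\|\le3\delta$ for $i=1,2$. So for every $\varphi$, the matrix $N_\varphi=\cos\varphi\,D_1+\sin\varphi\,D_2$ satisfies
$$\|N_\varphi^2-D_3^2\|\le3\delta,\qquad\|\{N_\varphi,D_3\}\|\le3\sqrt2\,\delta. \tag{C2}$$

*Step 2: eigenvalues come in close pairs.* Let $\alpha$ be an eigenvalue of $D_3$ with $|\alpha|\ge1/5$, and let $e$ be a real unit eigenvector. By (C2),
$$|N_\varphi e|^2\ge\alpha^2-3\delta\ge0.034,\qquad|(D_3+\alpha)N_\varphi e|\le3\sqrt2\,\delta\le24\,\delta\,|N_\varphi e|.$$
Since $N_\varphi e\ne0$ for all $\varphi$, the real vectors $D_1e$ and $D_2e$ are linearly independent. This is where reality is used: for the Pauli matrices they differ only by a factor $\pm i$.

Every $f$ in their real span satisfies $|(D_3+\alpha)f|\le24\delta|f|$. By the min–max principle, $D_3$ has at least two eigenvalues, counted with multiplicity, within $24\delta$ of $-\alpha$.

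The estimates (C2) are unchanged under $D_3\to-D_3$, so we may assume that $a$ is an eigenvalue. Taking $\alpha=a$ gives two eigenvalues in $[-a,-a+24\delta]$. Their moduli exceed $1/4-0.048>1/5$. Taking one of them as $\alpha$ gives two eigenvalues in $[a-48\delta,a]$.

*Step 3: the norm bound.* Let $K\ge0$ have eigenvalues $k_1\ge k_2\ge\cdots$. Since $k_j\le(k_1+k_2)/2$ for $j\ge3$,
$$\mathrm{Tr}K^2\le\tfrac12(k_1+k_2)\mathrm{Tr}K+\tfrac12(k_1-k_2)^2\le\tfrac12(\mathrm{Tr}K)^2+\tfrac12(k_1-k_2)^2.$$
The matrix $D_3$ is traceless with $\|D_3\|_1\le1$, so its positive and negative parts each have trace at most $1/2$. Applying the bound to both parts gives
$$\|D_3\|_2^2\le\tfrac14+\tfrac12(48^2+24^2)\delta^2=\tfrac14+11520\,\mathcal E\le\tfrac14+C\mathcal E.\qquad∎$$

*Proof of Theorem 4.* *Visibility at most one half.* The standard real encoding [3,7]
$$\rho^{\mathbb R}=\frac12\begin{pmatrix}\mathrm{Re}\,\rho&-\mathrm{Im}\,\rho\\ \mathrm{Im}\,\rho&\mathrm{Re}\,\rho\end{pmatrix}$$
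satisfies $\mathrm{Tr}(\rho_i^{\mathbb R}\rho_j^{\mathbb R})=\Delta_{ij}/2$. For $0<V\le1/2$, tensoring these states with a real state of purity $2V$ realizes $V\boldsymbol\Delta$. Orthogonal states handle $V=0$.

*Lower bound on $V_n$.* By convexity it suffices to treat pure states $\psi_1,\dots,\psi_n$. Choose $c\in\mathbb Z_n$ uniformly at random, and pair distinct indices $i,j$ whenever $i+j\equiv c$. These pairs are disjoint, so we can rephase the vectors to make each paired inner product real. Then multiply each pair, and each unpaired vector, by an independent uniformly random phase.

The real unit vectors $(\mathrm{Re}\,\psi_i,\mathrm{Im}\,\psi_i)$ have overlaps $(\mathrm{Re}\langle\psi_i|\psi_j\rangle)^2$. This equals $\Delta_{ij}$ when $i$ and $j$ are paired, which happens with probability $1/n$. Otherwise it has mean $\Delta_{ij}/2$. Hence
$$\Big(\frac12+\frac1{2n}\Big)\boldsymbol\Delta\in\mathrm{conv}\,\mathcal R_n.$$

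*Upper bound on $V_n$.* Let $k=\lfloor n/12\rfloor$. Divide $12k$ of the states into twelve groups of size $k$, and let each $\rho_\mu^\pm$ be the average of one group. Expand $\Phi$ in the individual states and delete the purity terms. What remains is a functional $W=\sum_{i<j}w_{ij}\Delta_{ij}$.

Consider the coefficients of the twelve purities $\mathrm{Tr}(\rho_\mu^\pm)^2$ in $\Phi$. They sum to $1/2$ in $\|D_3\|_2^2$, and to $1$ in each of the eight squared norms in $\mathcal E$. Their total is therefore $-\kappa$, where $\kappa=8C-\frac12<4\times10^6$. When the individual states are pure, the deleted terms sum to $-\kappa/k$, and so
$$W=\Phi+\kappa/k.$$

The real maximum of $W$ is attained on pure states, so by Lemma 2 it is at most $\frac14+\kappa/k$. Taking $k$ copies of each state (C1) gives $W=\frac12+\kappa/k$. By the definition of $V_n$,
$$V_n\le\frac{\frac14+\kappa/k}{\frac12+\kappa/k}\le\frac12+\frac\kappa k,$$
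which completes the proof of (4). ∎
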